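\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{Quasi-symmetric $2$-designs of Steiner triple type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the parameters of all quasi-symmetric $2$-designs whose block
graph has the same parameters as that of a Steiner triple system.
Up to complementation, they are those of Steiner triple systems and of the
designs of subspaces of codimension $2$ in binary projective spaces.
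This extends Harada's nonexistence theorem for $2$-$(33,15,35)$ to an infinite
class. In particular, it excludes the quasi-symmetric parameter sets
$2$-$(39,12,22)$, $2$-$(45,21,70)$ and $2$-$(55,16,40)$, the first of which
was the smallest open exceptional case.
\end{abstract}

\section{Introduction}

In a \emph{$2$-$(v,k,\lambda)$ design} there are $v$ points, the blocks are
$k$-sets of points, and any two points lie together in $\lambda$ blocks.
We write $b$ for the number of blocks and $r$ for the number of blocks on a
point, and we do not allow repeated blocks.
The design is \emph{quasi-symmetric} with \emph{intersection numbers} $x<y$ if
these are the sizes of the intersections of two distinct blocks.
Joining two blocks when they share $y$ points gives the \emph{block graph},
which is strongly regular (see~\cite{BVM}).
The complementary design has the same block graph, so we assume throughout
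that $2k\le v$.

The block graph of a Steiner triple system of order $w\ge9$ has parameters
\begin{equation}\label{eq:srg}
 \left(\frac{w(w-1)}6,\ \frac{3(w-3)}2,\ \frac{w+3}2,\ 9\right).
\end{equation}
We say that a quasi-symmetric design is of \emph{Steiner triple type} if its
block graph has the parameters~\eqref{eq:srg} for some integer $w\ge9$.
The graph itself is not required to come from a triple system.
An example other than a triple system is the design $\mathcal{G}_m$ $(m\ge5)$
of points and subspaces of codimension $2$ in $\mathrm{PG}(m-1,2)$.

There are infinitely many further feasible parameter sets of this type.
Nyayate, Pawale and Shrikhande~\cite{NPS} classified the feasible parameters
for block graphs with smallest eigenvalue $-3$.
Bagchi~\cite{Bagchi} obtained conditions of Bruck--Ryser type, which apply when
the block graph does come from a Steiner system.
Calderbank~\cite{C87} excluded $2$-$(21,9,12)$, and recently
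Harada~\cite{Harada} excluded $2$-$(33,15,35)$ by means of a ternary code.
Harada points out that the smallest exceptional case left open is then
$2$-$(39,12,22)$, and that his argument does not decide it.
These three parameter sets are all of Steiner triple type.
We settle the existence problem for the whole class.

\begin{thm}\label{main}
Let $\cD$ be a quasi-symmetric $2$-$(v,k,\lambda)$ design of Steiner triple
type with $2k\le v$. Then either $\cD$ is a Steiner triple system, or
\[
 v=2^m-1,\quad k=2^{m-2}-1 \quad\text{and}\quad \lambda=k(k-1)/6
\]
for some $m\ge5$. In the latter case, $\cD$ is isomorphic to $\mathcal{G}_m$
if $m\ge7$.
\end{thm}

\begin{cor}\label{cor}
No quasi-symmetric design has parameters $(v,k,\lambda;x,y)$ equal to
$(39,12,22;3,6)$, to $(55,16,40;4,8)$, or to
\[
 \bigl(12t+9,\ 6t+3,\ (2t+1)(3t+1);\ 3t,\ 4t+1\bigr)\qquad(t\ge1).
\]
\end{cor}

\begin{rem}
The cases $t=1$ and $t=2$ are the theorems of Calderbank and Harada, and we
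quote them. The case $t=3$ is $2$-$(45,21,70)$.
Most of the work concerns $v=39$, $45$ and $55$, all of which were open as far
as we know.
\end{rem}

\section{Preliminaries}

We shall show that the block graph comes from a Steiner triple system, and then
determine the designs that such a graph can carry.
From now on, $\cD$ is a design as in Theorem~\ref{main} on the points
$1,\ldots,v$, and $\Gamma$ is its block graph. Put
\[
 \mu=y-x \quad\text{and}\quad n=(v-3)/2.
\]
We denote the characteristic vector of a block $B$ by $\vec B$ and the
all-ones vector by $\1$. The \emph{norm} of a vector $u$ is $\ip uu$.

\subsection{Parameters}

The following calculation is standard (compare~\cite[Section~2]{Bagchi}).
Let $A$ be the block by point incidence matrix and $M$ the adjacency matrix
of $\Gamma$. On $\1^\perp$, the matrix $AA^T=(k-x)I+\mu M+xJ$ has the
eigenvalue $r-\lambda$ with multiplicity $v-1$ and the eigenvalue $0$.
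On the same space, $M$ has the eigenvalue $(w-9)/2$ with multiplicity $w-1$
and the eigenvalue $-3$. Hence, $w=v\equiv1,3\pmod6$, $k-x=3\mu$ and
$r-\lambda=\mu n$. Since $b=v(v-1)/6$, we have $\lambda=k(k-1)/6$ and
\begin{equation}\label{eq:par}
 k(v-k)=3\mu(v-3).
\end{equation}
Thus, $\Gamma$ has parameters $(b,3n,n+3,9)$ and second eigenvalue $n-3$.

With $x'=v-k-3\mu\ge x$, equation~\eqref{eq:par} becomes
\[
 xx'=9\mu(\mu-1),\quad\text{where } v=6\mu+x+x'.
\]
If $\mu=1$, then $x=0$ and $\cD$ is a Steiner triple system.
We therefore assume that $\mu\ge2$.
If $v\le67$, then $6\mu+6\sqrt{\mu(\mu-1)}\le67$, so $\mu\le5$.
The factorizations of $18$, $54$, $108$ and $180$ then give
Table~\ref{tab:par}.

\begin{table}[ht]
\centering
\caption{The parameters with $\mu\ge2$ and $v\le67$}\label{tab:par}
\medskip
$\begin{array}{c|cccccccc}
v&21&31&33&39&45&55&57&63\\ \hline
k&9&7&15&12&21&16&27&15\\
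\lambda&12&7&35&22&70&40&117&35\\
x,y&3,5&1,3&6,9&3,6&9,13&4,8&12,17&3,7
\end{array}$
\end{table}

\subsection{Vectors associated with the blocks}

For each block $B$, define
\[
 w_B=\frac1{\sqrt\mu}\Bigl(\vec B-\frac kv\1\Bigr)+\frac3v\1\in\RR^v.
\]
Then $\ip{w_B}{\1}=3$, and $\ip{w_B}{w_C}$ is $3$, $1$ or $0$ according as $B$
and $C$ are equal, adjacent or nonadjacent.
A vector $u\in\RR^v$ has \emph{type} $(s,N)$ if $\ip u\1=s$ and $\ip uu=N$.
We write
\[
 t_B=t_B(u)=\ip u{w_B}\quad\text{and}\quad V_i(u)=\{B\mid t_B(u)=i\}.
\]
The vectors $u\pm w_B$ have type $(s\pm3,\,N\pm2t_B+3)$.
Since $\cD$ is a $2$-design, $\sum_Bw_B=(n+1)\1$ and $\sum_Bt_Bw_B=nu+s\1$.
Consequently,
\begin{equation}\label{eq:mom}
 \sum_Bt_B=(n+1)s,\quad \sum_Bt_B^2=nN+s^2,\quad
 \sum_{C\sim B}t_C=(n-3)t_B+3s.
\end{equation}
In particular,
\begin{align*}
 F(s,N)&:=\sum_B\frac{t_B(t_B-1)}2=\frac{n(N-s)+s(s-1)}2,\\
 F'(s,N)&:=\sum_B\frac{(t_B-1)(t_B-2)}2=F(s,N)-(n+1)s+b.
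\end{align*}
If all $t_B$ are integers, then every term of these two sums is nonnegative.

\subsection{Lines}

The second eigenvalue bounds the number $e(U)$ of edges inside a set $U$ of
vertices:
\begin{equation}\label{eq:edges}
 2e(U)\le(n-3)|U|+\frac{3|U|^2}{n+1}.
\end{equation}
Hence, a clique has at most $n+1$ vertices. A clique of size $n+1$ is called a
\emph{line}, and $\Gamma$ is \emph{geometric} if every edge lies in a line.
For a line $\ell$, put
\[
 e_\ell=\frac1n\Bigl(\sum_{B\in\ell}w_B-\1\Bigr).
\]
This vector has type $(1,1)$, and $t_B(e_\ell)=1$ for $B\in\ell$.
By~\eqref{eq:mom}, $t_C(e_\ell)=0$ for $C\notin\ell$. In other words, every
vertex outside $\ell$ has exactly three neighbours in $\ell$.

\begin{lem}\label{lem:union}
Let $n\ge15$. If two cliques of size at least $n$ share an edge, then their
union is a clique.
\end{lem}

\begin{proof}
The union has at most $n+5$ vertices, so the intersection has at least $n-5>9$.
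Nonadjacent vertices have only $9$ common neighbours.
\end{proof}

\begin{lem}\label{lem:U}
Let $n\ge15$, and let $\cU$ be a nonempty set of vectors of type $(1,3)$.
Suppose that every $u\in\cU$ satisfies the following:
\begin{enumerate}
\item[\rm(a)] $t_B(u)\in\{0,\pm1\}$ for all $B$, and $V_{-1}(u)$ is a clique;
\item[\rm(b)] $u+w_B-w_C\in\cU$ whenever $B\in V_{-1}(u)$ and $C\in V_1(u)$ are
adjacent.
\end{enumerate}
Then $\Gamma$ is geometric.
\end{lem}

\begin{proof}
Let $u\in\cU$. By~\eqref{eq:mom}, $|V_{-1}(u)|=n$, $|V_1(u)|=2n+1$, and each
vertex of $V_{-1}(u)$ has five neighbours in $V_1(u)$.
Since $5n>2(2n+1)$, some $C\in V_1(u)$ has three neighbours $B_1,B_2,B_3$ in
$V_{-1}(u)$. The clique $V_{-1}(u+w_{B_3}-w_C)$ contains $B_1$, $B_2$ and $C$.
By Lemma~\ref{lem:union}, $\ell=V_{-1}(u)\cup\{C\}$ is a line.
We have $\ip u{e_\ell}=-1$, so $u+2e_\ell-w_C$ has norm $0$.
Thus, every $u\in\cU$ has the form $w_C-2e_\ell$ with $C\in\ell$.

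Call the lines arising in this way \emph{good}. If $\ell$ is good, then (b)
shows that $w_B-2e_\ell\in\cU$ for every $B\in\ell$.
Let $C\notin\ell$, and let $B_1,B_2,B_3$ be its neighbours in $\ell$, in any
order. By (b), $u'=(w_{B_2}-2e_\ell)+w_{B_3}-w_C$ belongs to $\cU$.
Since $B_1,C\in V_{-1}(u')$, the edge $B_1C$ lies in a good line.
So every edge meeting a good line lies in a good line, and $\Gamma$ is
connected.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Geometric block graphs}

The next lemma classifies the analogues of Cameron--Liebler line
classes~\cite{CL} in a Steiner triple system.
The subsystems that appear, and the binary code used afterwards, are familiar
from the work of Doyen, Hubaut and Vandensavel~\cite{DHV}.
Let $\delta_a$ be the characteristic function of a point $a$.
For a subsystem $H$ of order $(v-1)/2$, let $\eta_H$ be the function equal to
$1/3$ on $H$ and to $-1/6$ elsewhere.

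\begin{lem}\label{lem:CL}
Let $f$ be a real function on the points of a Steiner triple system of order
$v\ge39$ whose sum over every triple is $0$ or $1$. Then $f$ or $\frac13-f$ is
one of $0$, $\delta_a$, $\eta_H$ and $\eta_H+\delta_a$, where $a\notin H$ in
the last case.
\end{lem}

\begin{proof}
On a subsystem of order $w>3$, the variance of the triple sums is
$3(w-3)/(w-1)$ times the variance of $f$, and it is at most $1/4$.
So on this subsystem $f$ has mean in $[0,1/3]$ and variance at most
\begin{equation}\label{eq:var}
 \frac{w-1}{12(w-3)}.
\end{equation}
Put $\chi=\exp(2\pi if)$ and $S=\sum_a\chi(a)$. The triples through $a$ give
$S-\chi(a)=\overline{\chi(a)}\,(\overline S-\overline{\chi(a)})$.
Hence, every value of $\chi$ is a root of $X^3-SX^2+\overline SX-1$.

\begin{enumerate}
\item
Suppose that $\chi$ is constant. In this case we use only $v\ge19$.
Let $\alpha$ be a most frequent value of $f$, and let $Y$ be the set where
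$f\ne\alpha$. Distinct values differ by at least $1$, so the variance is at
least $|Y|/(2v)$. By~\eqref{eq:var}, $|Y|\le3v/16<(v-1)/2$.
Thus, every point is on a triple whose other two points are outside $Y$.
It follows that $\alpha\in\{0,1/3\}$. Replacing $f$ by $\frac13-f$ if necessary,
we have $\alpha=0$, and then $f=1$ on $Y$.
No triple contains two points of $Y$, so $|Y|\le1$.

\item
Suppose that $\chi$ takes two values. Name them $\alpha,\beta$ so that some
triple has values $\alpha,\beta,\beta$. Then no triple has values
$\alpha,\alpha,\beta$ or $\beta,\beta,\beta$.
Hence, $H=\chi^{-1}(\alpha)$ is a subsystem of order $(v-1)/2\ge19$,
$\alpha^3=1$ and $\beta=-\alpha$.
By the first case, we may assume that $f=1/3$ on $H$, except possibly for one
point $h$ with $f(h)=-2/3$. Outside $H$, the function $z=f+1/6$ is integral.

If $h$ exists, each triple through $h$ contains a point outside $H$ with
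$z\ge1$. Two such points from different triples lie on a triple with sum at
least $2$, which is impossible.
Therefore, $z(a)+z(a')\in\{0,1\}$ for all distinct $a,a'\notin H$.
This forces $z=0$ or $z=\delta_a$.

\item
Suppose that $\chi$ takes three values. Their product is $1$ and their sum is
$S$. The triples through a point with one value match the points having the
other two values, so each value is taken $v/3$ times.
Thus, $S=(v/3)S$, so $S=0$ and the values are the cube roots of unity.
The points with $f\in\frac23+\ZZ$ form a subsystem of order $v/3\ge13$.
On it, every value is at distance at least $1/3$ from the mean.
This contradicts~\eqref{eq:var}, since $1/9>1/10$. \qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{prop:geom}
If $v\ge39$ and $\Gamma$ is geometric, then $v=2^m-1$ for some $m$, and $\cD$ is
isomorphic to $\mathcal{G}_m$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:union}, two lines share at most one vertex.
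So each vertex is on three lines, there are $3b/(n+1)=v$ lines, and each line
meets $2(n+1)=v-1$ others.
Thus, the lines are the points of a Steiner triple system whose triples
correspond to the blocks of $\cD$.
The $e_\ell$ form an orthonormal basis, and $w_B=\sum_{\ell\ni B}e_\ell$.

For a point $p$ of $\cD$, there is a vector $f_p$ with $t_B(f_p)=1$ if $p\in B$
and $t_B(f_p)=0$ otherwise. Its coordinates in this basis form a function as in
Lemma~\ref{lem:CL}. By~\eqref{eq:mom}, their sum is $k/3$, and $f_p-f_q$ has
norm $2\mu\ge4$ for $p\ne q$.
The four functions in the lemma have sums $0$, $1$, $(v-3)/12$ and $(v+9)/12$,
all less than $v/6$, while $1<k/3\le v/6$.
Hence, either $k=(v-3)/4$ and $f_p=\eta_{H_p}$ for all $p$, or $k=(v+9)/4$ and
$f_p=\eta_{H_p}+\delta_{a_p}$ for all $p$.
In both cases the subsystems $H_p$ are distinct.

Let $K$ be the binary code of all sets meeting every triple in an even number
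of points. It contains the complements of the $H_p$, and all its nonzero words
have weight $(v+1)/2$. Append a zero coordinate to each word and replace $0,1$
by $1,-1$. This gives pairwise orthogonal vectors in $\RR^{v+1}$.
Therefore, $|K|=v+1=2^m$, and these vectors are the rows of a Hadamard matrix.
Its columns are distinct, so the points of the triple system are the nonzero
linear forms on $K$, and the triples are given by the two-dimensional spaces of
such forms.

If $k=(v+9)/4$, then~\eqref{eq:par} gives $\mu=(2^m+8)/16$, which is not an
integer. Hence, $f_p=\eta_{H_p}$. Identify $p$ with the complement of $H_p$,
a nonzero word of $K$. Then $p\in B$ if and only if the three forms
corresponding to $B$ vanish at $p$, as required.
\end{proof}

\subsection{Ternary code for $v=39$}

Suppose that $v=39$, so that $b=247$, $r=76$ and $n=18$.
We follow Harada~\cite{Harada} in using two moments to restrict the words of a
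ternary code, but we work with a maximal code and its complete weight
enumerator.

Let $D\subseteq\FF_3^{39}$ be a maximal self-orthogonal code containing all
$\vec B$. Since $r\equiv1\pmod3$, we have $\1\in D$.
We write words with entries $0,\pm1$. An \emph{$[i,j]$-word} is a word of
$D^\perp$ with $i$ entries $1$ and $j$ entries $-1$, and $a_{i,j}$ is the number
of such words. This number is invariant under permutations of
$(39-i-j,i,j)$.

Let $h\in\ZZ^{39}$ reduce to a word of $D^\perp$, and let it have coordinate
sum $3\tau$ and norm $N$. The integers $T_B=T_B(h)=\ip h{\vec B}/3$ satisfy
\begin{equation}\label{eq:T}
 \sum_BT_B=76\tau,\quad \sum_BT_B^2=6N+22\tau^2,\quad
 \sum_{B\ni p}T_B=18h_p+22\tau.
\end{equation}
Hence,
\begin{align*}
 \Phi(h)&:=\sum_B\frac{T_B(T_B-1)}2=3N+11\tau^2-38\tau\ge0,\\
 \Phi'(h)&:=\sum_B\frac{(T_B-1)(T_B-2)}2=3N+11\tau^2-114\tau+247\ge0.
\end{align*}
Put $R=a_{3,3}$, $E=a_{18,0}$ and $U=a_{10,1}$.

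\begin{lem}\label{lem:zero}
We have $a_{3,0}=a_{6,0}=a_{9,0}=a_{15,0}=a_{1,1}=a_{4,1}=a_{7,1}=0$ and
$a_{12,0}=247+6R$. Moreover, $T_B(h)\in\{0,1\}$ for every $[6,3]$-word $h$.
\end{lem}

\begin{proof}
We would have $\Phi<0$ for $[3,0]$, $[6,0]$, $[4,1]$ and $[7,1]$, and $\Phi'<0$
for $[15,0]$. For $[1,1]$, all $T_B$ would vanish, contrary to~\eqref{eq:T}.
For $[6,3]$ we have $\Phi=0$, which is the last assertion.
A $[9,0]$-word $h$ has $\Phi=12$, so $T_B(h)\in\{2,3\}$ for some $B$.
Then $\vec B-h$ is a $[6,3]$-word with $T_B=2$ or a $[3,0]$-word, and both are
impossible.

Let $z$ be a $[12,0]$-word that is not a block. Then $T_B(z)\le3$, and
$T_B(z)\ne0$ because $a_{24,0}=0$. Since $\Phi'(z)=3$, exactly three blocks have
$T_B(z)=3$. A $[3,3]$-word $h$ has $T_B(h)=1$ for exactly $18$ blocks.
The substitution $h=\vec B-z$ matches these two kinds of pairs, so there are
$6R$ words $z$.
\end{proof}

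The MacWilliams identity now expresses every $a_{i,j}$ in terms of $R$, $E$ and
$U$. We prove the following lemma in Appendix~\ref{app}.

\begin{lem}\label{lem:cwe}
We have
\begin{align*}
 a_{6,3}&=2223+52R-2E-3U, & a_{4,4}&=1482+36R-E-2U,\\
 a_{9,3}&=4446+87R-E-6U, & a_{13,1}&=-4446-114R+5E+6U,\\
 a_{6,6}&=4446-45R+9E+12U, & a_{16,1}&=-8892-276R+8E+15U.
\end{align*}
\end{lem}

\begin{lem}\label{lem:ineq}
We have $a_{6,6}\ge13338+102R$ and $4a_{9,3}\ge13E+6a_{6,3}$.
\end{lem}

\begin{proof}
Consider the $[6,6]$-words $h=\vec B-z$, where $z$ is a $[12,0]$-word with
$T_B(z)=2$. Note that $T_B(h)=2$.
If $z$ is a block, then $B$ is the only block with $T_B(h)=2$, so $h$ has no
other expression of this form. This gives $247\cdot54=13338$ words.
Each of the other $6R$ words $z$ has $T_B(z)=2$ for $51$ blocks,
by~\eqref{eq:T} and the proof of Lemma~\ref{lem:zero}.
A word $h$ has at most three expressions. Indeed, all the blocks $B$ involved
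contain the six positive coordinates of $h$, and the sum of four of them would
be a $[30,0]$-word. Thus, there are at least $51\cdot6R/3$ further words.

A $[9,3]$-word has $\Phi=4$. So there are at most $4a_{9,3}$ pairs $(h,B)$ in
which $h$ is a $[9,3]$-word and $T_B(h)\in\{-1,2\}$.
An $[18,0]$-word $z$ has $T_B(z)\ne0,4$, because $a_{30,0}=a_{6,0}=0$.
Since $\Phi'(z)=13$, it has $T_B(z)=3$ for $13$ blocks.
Taking $h=z-\vec B$ gives $13E$ pairs with $T_B(h)=-1$.

Now let $z$ be a $[6,3]$-word, positive on $S$ and negative on $W$.
A block with $T_B(z)=1$ meets $W$ in $i$ points and $S$ in $i+3$ points for some
$i$. Let $n_i$ be the number of such blocks. Summing the last equation
of~\eqref{eq:T} over $p\in W$ gives $n_1+2n_2+3n_3=12$.
Two blocks share at most six points, so $n_3>0$ implies $n_3=1$ and $n_2=0$.

Suppose that two blocks $B,C$ with $i=2$ contain the same pair of $W$.
Then they omit different points of $S$ and are disjoint outside $S\cup W$.
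The reduction of $\vec C-z$ is then a $[6,3]$-word whose negative coordinates
all lie in $B$ and whose positive coordinates all lie outside $B$.
It has $T_B=-1$, contrary to Lemma~\ref{lem:zero}. Hence, $n_2\le3$, and
$n_1\ge6$ in all cases.
For a block $B$ with $i=1$, the reduction $h$ of $\vec B-z$ is a $[9,3]$-word
with $T_B(h)=2$. This gives at least $6a_{6,3}$ further pairs.
\end{proof}

\begin{prop}\label{prop:39}
The case $v=39$ does not occur.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:cwe} and~\ref{lem:ineq},
\[
 13338+95R+4a_{6,3}=a_{6,6}+4a_{9,3}-13E\ge13338+102R+6a_{6,3}.
\]
Thus, $R=a_{6,3}=0$ and $a_{6,6}=13338$. Lemma~\ref{lem:cwe} then gives
\[
 E=0,\quad U=741,\quad a_{4,4}=a_{13,1}=0 \quad\text{and}\quad a_{16,1}=2223.
\]

Let $h$ be a $[10,1]$-word with $h_p=-1$. Then $0\le T_B(h)\le2$, since
$T_B(h)=3$ would give $\Phi(\vec B-h)<0$.
As $\Phi'(h)=37$, there are $37$ blocks with $T_B(h)=0$.
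No block on $p$ has $T_B(h)=2$, since $\vec B-h$ would reduce to a $[4,4]$-word.
By~\eqref{eq:T}, exactly $76-48=28$ blocks on $p$ have $T_B(h)=0$.
So nine blocks $B$ are disjoint from the support of $h$.
For each of them, $z=\1-h-\vec B$ is a $[16,1]$-word with $T_B(z)=0$.
This gives $9\cdot741=3a_{16,1}$ pairs $(z,B)$. Since every $[16,1]$-word has
$\Phi'=3$, no $[16,1]$-word has $T_B=3$ for any $B$.

Suppose that $T_B(h)=T_C(h)=2$ for two nonadjacent blocks $B,C$.
Then $z=\vec B+\vec C-h$ has sum $15$, norm $17$ and $T_B(z)=3$.
One of its entries is $-1$ or $2$, and all the others are $0$ or $1$.
So $z$ is a $[16,1]$-word or reduces to a $[13,1]$-word, a contradiction in both
cases.

For each $[10,1]$-word $h$, take the vector $u$ with $t_B(u)=1-T_B(h)$ for all
$B$, and let $\cU$ be the set of these $741$ vectors.
We have $\sum t_B=19$ and $\sum t_B^2=55$, so they have type $(1,3)$.
We have just proved condition (a) of Lemma~\ref{lem:U}.
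The operation in (b) replaces $h$ by $h-\vec B+\vec C$, which has sum $9$ and
norm $11$. Since $a_{7,1}=0$, this is again a $[10,1]$-word.
Hence, $\Gamma$ is geometric, contrary to Proposition~\ref{prop:geom}.
\end{proof}

\subsection{Unimodular lattice associated with the design}

Suppose that $v=45$ or $55$, so that $n=21$ or $26$.
Then $\mu=4$, and the vectors $w_B$ are rational.
Let $\varepsilon_p$ be the $p$th unit vector, and put
\begin{align*}
 g_p&=2\varepsilon_p+\tfrac19\1, & (\kappa,\kappa')&=(7,1) &&\text{if }v=45,\\
 g_p&=-2\varepsilon_p+\tfrac3{11}\1, & (\kappa,\kappa')&=(13,3)&&\text{if }v=55.
\end{align*}
Then $t_B(g_p)\in\{0,1\}$, $\ip{g_p}\1=\kappa$ and
$\ip{g_p}{g_q}=4\delta_{pq}+\kappa'$.
For $u$ of type $(s,N)$, the numbers $h_p=\ip u{g_p}$ satisfy
\begin{equation}\label{eq:frame}
 \sum_p(h_p-i)(h_p-i-1)=4N+\kappa's^2-(2i+1)\kappa s+i(i+1)v.
\end{equation}
This is nonnegative when $i$ and all $h_p$ are integers.

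\begin{lem}\label{lem:lattice}
There is a unimodular lattice $\Lambda\subset\QQ^v$ containing $\1$, all $w_B$
and all $g_p$, such that $N\equiv s\pmod2$ for every vector of type $(s,N)$ in
$\Lambda$. It has no vector of type $(1,1)$, $(2,2)$ or $(1,3)$.
\end{lem}

\begin{proof}
The listed vectors generate an integral lattice $L$ on which the congruence
holds. We use the fact that all maximal lattices with a given bound on the norm
ideal in a $p$-adic quadratic space are isometric~\cite[91:2]{OM}.
For an odd prime $p$, a maximal integral lattice containing $L\otimes\ZZ_p$ is
therefore isometric to $\ZZ_p^v$.
Since $v$ is odd, $L\otimes\ZZ_2=\ZZ_2\1\perp L'$ with $L'$ even.
A maximal even lattice containing $L'$ is isometric to $A_{v-1}\otimes\ZZ_2$,
which is unimodular. These local lattices define $\Lambda$.

The types $(1,1)$ and $(2,2)$ violate~\eqref{eq:frame} with $i=0$.
Let $\cU$ be the set of vectors of type $(1,3)$ in $\Lambda$.
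It satisfies condition (b) of Lemma~\ref{lem:U}. Let $u\in\cU$.
If $t_B(u)\ge2$, then $w_B-u$ has type $(2,N)$ with $N\le2$.
If $t_B(u)\le-2$, then $u+w_B$ has $F<0$. So $t_B(u)\in\{0,\pm1\}$.
If $B,C\in V_{-1}(u)$ are nonadjacent, then $u+w_B+w_C$ has type $(7,5)$ and
$t_B=2$, whereas $F(7,5)=21-n\le0$. Thus, (a) also holds.
By Lemma~\ref{lem:U} and Proposition~\ref{prop:geom}, $\cU$ is empty.
\end{proof}

Let $X_{s,N}$ denote the number of vectors of type $(s,N)$ in $\Lambda$.

\subsection{Theta series for $v=45$}

We glue $\Lambda$ to a lattice of rank $4$ and apply Venkov's method of harmonic
theta series (see~\cite[Chapter~3]{Ebeling}).
Akiyama~\cite{Akiyama} recently used a gluing of this kind, in rank $24$, to
exclude a strongly regular graph.

\begin{prop}\label{prop:45}
The case $v=45$ does not occur.
\end{prop}

\begin{proof}
Let $\bar u$ be the projection of $u\in\Lambda$ to $\1^\perp$. Its norm is
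$N-s^2/45$. Up to sign and multiples of $\1$, we may assume that $0\le s\le22$.
Suppose that $\bar u$ has norm at most $4$.
By Lemma~\ref{lem:lattice} and $F,F'\ge0$, the type of $u$ appears in
Table~\ref{tab:45} or is one of
\[
 (15,5),\ (15,7),\ (16,8),\ (14,6),\ (17,9),\ (18,10).
\]
The first three violate~\eqref{eq:frame} with $i=2$.
We exclude the others in order, by considering $u\pm w_B$ for a suitable $B$.
Since $F(14,6)>0$, the type $(14,6)$ leads to $(11,{\le}5)$ or $(17,{\le}7)$.
Since $F'(17,9)>0$, the type $(17,9)$ leads to $(14,{\le}6)$ or $(20,{\le}12)$.
Since $F'(18,10)>0$, the type $(18,10)$ leads to $(15,{\le}7)$ or
$(21,{\le}13)$. All of these are impossible.

Let $K\subset\RR^4$ be the lattice of vectors
$z=(a,\alpha/\sqrt{18},\beta/\sqrt{30})$, where $\alpha,\beta$ are integers of
the same parity and $a\in A_2^*$ lies in the class $\beta$ of
$A_2^*/A_2=\ZZ/3\ZZ$. Define
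\[
 \Omega=\{(\bar u,z)\mid u\in\Lambda,\ z\in K,\
 \ip u\1\equiv5\alpha+27\beta\pmod{45}\}.
\]
The vector $\1$ is primitive in $\Lambda$, as it has inner products $3$ and $7$
with vectors of $\Lambda$. So $\bar\Lambda$ and $K$ both have determinant $1/45$,
and $\Omega$ has index $45$ in their orthogonal sum.
Choose $u$ with $s=5\alpha+27\beta$. Then $N$ is even, and the norm of
$(\bar u,z)$ is congruent modulo $2$ to
\[
 \frac{2\beta^2}3+\frac{\alpha^2}{18}+\frac{\beta^2}{30}
 -\frac{(5\alpha+27\beta)^2}{45}
 =-6\alpha\beta-\frac{\alpha^2+31\beta^2}2\in2\ZZ.
\]
Hence, $\Omega$ is an even unimodular lattice of rank $48$.

The polynomial $P=(66\ip aa-9\alpha^2+\beta^2)/36$ is harmonic.
The theta series of $\Omega$ weighted by $P$ is thus a cusp form of weight $26$,
and so a multiple of $\Delta E_{14}=q-48q^2+\cdots$.
Therefore, the sum of $P$ over the vectors of norm $4$ is $-48$ times its sum
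over the vectors of norm $2$. The latter sum is $22$, as only the six roots of
$A_2$ contribute. Table~\ref{tab:45} lists, for each type of $u$, the vectors
$z$ that complete $\bar u$ to norm $4$. To check it, note that
$\alpha\equiv2s\pmod9$ and $\beta\equiv3s\pmod5$.

\begin{table}[ht]
\centering
\caption{Vectors of norm $4$ in $\Omega$}\label{tab:45}
\medskip
$\begin{array}{c|c|c|c|r}
(s,N)&(\alpha,\beta)&\ip aa&\text{number of }z&\sum P\\ \hline
(0,0)&(0,\pm10)&2/3&6&24\\
(0,2)&(0,0)&2&6&22\\
(0,4)&(0,0)&0&1&0\\
(1,3)&(2,-2)&2/3&3&1\\
(3,3)&(-3,-1)&2/3&3&-3\\
(4,4)&(-1,-3)&0&1&0\\
(10,6)&(2,0)&0&1&-1\\
(12,6)&(-3,1)&2/3&3&-3\\
(13,7)&(-1,-1)&2/3&3&3\\
(14,8)&(1,-3)&0&1&0\\
(2,4),(7,5),(15,9)&&&0&0
\end{array}$
\end{table}

Counting the types $(\pm s,N)$ together and dividing by $2$, we obtain
\begin{equation}\label{eq:45}
 X_{1,3}=(3X_{3,3}-11X_{0,2}-540)+(X_{10,6}-3X_{13,7})+3X_{12,6}.
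\end{equation}

Let $u$ have type $(0,2)$. As the type $(3,1)$ does not occur, all $t_B(u)$ are
$0$ or $\pm1$, and $|V_{-1}(u)|=21$. For $B\in V_{-1}(u)$, the vector $u+w_B$ has
type $(3,3)$ and $t_B=2$, so it is none of the $330$ vectors $w_C$.
Since $F(3,3)=3$, we get $X_{3,3}\ge330+7X_{0,2}$.

Let $u$ have type $(13,7)$. The types $(16,{\le}8)$ and $(10,{\le}4)$ do not
occur, so $|V_2(u)|=F(13,7)=15$. For $B\in V_2(u)$, the vector $u-w_B$ has type
$(10,6)$ and $t_B=-1$. Since $F(10,6)=3$, we get $X_{10,6}\ge5X_{13,7}$.

Now~\eqref{eq:45} gives $X_{1,3}\ge450$, contrary to Lemma~\ref{lem:lattice}.
\end{proof}

\subsection{Theta series for $v=55$}

Here $\Gamma$ has parameters $(495,78,29,9)$.
The inequalities $F\ge0$ and $s^2\le55N$ show that $|s|\le N$ for all vectors of
$\Lambda$ with $N\le5$.

\begin{lem}\label{lem:roots}
The lattice $\Lambda$ has no vector of type $(0,2)$, and its only vectors of
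type $(3,3)$ are the $w_B$.
\end{lem}

\begin{proof}
Suppose that $u$ has type $(0,2)$. The types $(3,1)$ and $(6,4)$ do not occur,
so $t_B(u)\in\{0,\pm1\}$, and $V_1(u)$ and $V_{-1}(u)$ are cliques of size $26$.
By~\eqref{eq:mom}, a vertex of either clique has exactly two neighbours in the
other. Let $B\in V_{-1}(u)$ have the neighbours $C_1,C_2$ in $V_1(u)$.
The vectors $u_i=u+w_B-w_{C_i}$ have type $(0,2)$, and $B,C_{3-i}\in V_1(u_i)$.

Extend $V_{-1}(u)$, $V_1(u_1)$ and $V_1(u_2)$ to maximal cliques $K_0$, $K_1$ and
$K_2$. Then $K_0$ contains neither $C_1$ nor $C_2$.
If $K_1=K_2$, this clique would contain $V_1(u)\cup\{B\}$ by
Lemma~\ref{lem:union}, which is impossible.
So the three cliques are distinct, and any two meet only in $B$.
They cover all but at most three neighbours of $B$.
An uncovered neighbour would have at most $9$ neighbours in each $K_i$,
including $B$, and hence at most $3\cdot8+2<29$ common neighbours with $B$.
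Thus, the $K_i$ are lines and cover all edges on $B$.

Let $Y$ be the union of the sets $V_{-1}(u)$ over all $u$ of type $(0,2)$.
Every edge meeting $Y$ lies in a line, and every vertex of $Y$ has at least $75$
neighbours in $Y$. By~\eqref{eq:edges}, at most $27$ vertices lie outside $Y$.
At each vertex, the number of edges lying in no line is a multiple of $26$.
If there were such edges, they would therefore form a clique of size $27$,
which is itself a line. Hence, $\Gamma$ is geometric, contrary to
Proposition~\ref{prop:geom}.

A vector $u$ of type $(3,3)$ has $F>0$, so $t_B(u)\notin\{0,1\}$ for some $B$.
The types $(6,{\le}4)$ and $(0,2)$ do not occur, so $t_B(u)=3$ and $u=w_B$.
\end{proof}

We next use the shadow $\Lambda-\frac12\1$ of Conway and Sloane~\cite{CS},
with harmonic weights as in Nebe and Venkov~\cite{NV}.

\begin{lem}\label{lem:shadow}
Every vector of $\Lambda-\frac12\1$ has norm at least $23/4$.
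\end{lem}

\begin{proof}
The norm of $u-\frac12\1$ is $N-s+55/4$. So a counterexample has $N\le s-10$,
and we may assume that $s\le27$ by passing to $\1-u$.
Then $F,F'\ge0$ gives $N=s-10$ and $17\le s\le22$.
The values $s=18,19$ violate~\eqref{eq:frame} with $i=4$.
We have $F>0$ for $s=17$, and $F'>0$ for $s=20,21,22$.
In each of these four cases, some $u\pm w_B$ is again a counterexample.
But no two of $17,20,21,22$ differ by $3$ except $17$ and $20$.
For $s=17$, the new vector has type $(14,{\le}6)$ or $(20,{\le}8)$;
the former has $F<0$ and the latter has $F'<0$.
This excludes $s=17$, and then $s=20,21,22$ as well.
\end{proof}

\begin{lem}\label{lem:55}
We have $X_{3,5}\le6X_{0,4}+10208$.
\end{lem}

\begin{proof}
Put $q=e^{\pi i\tau}$, $\theta_3=\sum_{j\in\ZZ}q^{j^2}$ and
$\psi=q\prod_{j\ge1}(1+q^{2j-1})^{-24}$. The functions
\[
 f=\theta_3^{-55}\sum_{u\in\Lambda}q^N \quad\text{and}\quad
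 f^*=\theta_3^{-55}\sum_{u\in\Lambda}(s^2-N)q^N
\]
are holomorphic on the upper half-plane and have weights $0$ and $2$ for the
theta group, since $s^2-N$ is harmonic.
Their expansions at the other cusp are, up to constants, the corresponding sums
over the shadow divided by $\theta_2^{55}=2^{55}q^{55/4}+\cdots$.
By Lemma~\ref{lem:shadow}, these are $O(q^{-8})$.
The function $\psi^{-1}$ is invariant under the theta group and is $O(q^2)$ at
that cusp. So the differentials $f\psi^{-6}d\psi$ and $f^*\psi^{-5}dq/q$ have no
pole except at $\tau=i\infty$, and their residues there vanish. This means that
\[
 \sum_{u\in\Lambda,\ N\le5}G_{5-N}=0 \quad\text{and}\quad
 \sum_{u\in\Lambda,\ N\le5}(s^2-N)H_{5-N}=0,
\]
where $H_j$ and $G_j$ are the coefficients of
\begin{align*}
 H&=\theta_3^{-55}(q/\psi)^5=1+10q+100q^2+680q^3+4380q^4+23812q^5+\cdots,\\
 G&=Hq\psi'/\psi=1-14q-116q^2-1576q^3-10476q^4-74492q^5+\cdots.
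\end{align*}
Add four times the first equation to the second and divide by $16$.
By Lemmas~\ref{lem:lattice} and~\ref{lem:roots}, the result is
\[
 X_{3,5}+3X_{5,5}+8X_{4,4}+17\cdot495=6X_{0,4}+7X_{2,4}+18623.
\]

Let $u$ have type $(2,4)$. The types $(1,{\le}3)$ and $(5,{\le}3)$ do not occur,
so $|V_{-1}(u)|=F(2,4)=27$. For $B\in V_{-1}(u)$, the vector $u+w_B$ has type
$(5,5)$ and $t_B=2$. Since $F(5,5)=10$, we get $27X_{2,4}\le10X_{5,5}$.
Thus, $7X_{2,4}\le3X_{5,5}$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:55}
The case $v=55$ does not occur.
\end{prop}

\begin{proof}
For $u$ of type $(3,5)$, put $c(u)=|V_2(u)|$.
The pairs $(u,B)$ with $B\in V_2(u)$ correspond, by $u=z+w_B$, to the pairs
$(z,B)$ with $z$ of type $(0,4)$ and $B\in V_{-1}(z)$. Hence,
\[
 \sum_uc(u)=\sum_z|V_{-1}(z)| \quad\text{and}\quad
 \sum_uc(u)^2=\sum_z\sigma(z),
\]
where $\sigma(z)=\sum_{B\in V_{-1}(z)}c(z+w_B)$.
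By Lemma~\ref{lem:roots}, there are two kinds of vectors $z$.

\begin{enumerate}
\item
Suppose that $z=w_{C'}-w_C$ for adjacent blocks $C,C'$.
There are $495\cdot78=38610$ such vectors.
The set $V_{-1}(z)$ consists of the $48$ neighbours of $C$ that are neither
equal nor adjacent to $C'$. For $B$ in this set, $c(z+w_B)=10-a_B$, where $a_B$
is the number of common neighbours of $B$, $C$ and $C'$.
Let $e$ be the number of edges among the $29$ common neighbours of $C$ and $C'$.
Then $\sum_Ba_B=29\cdot28-2e$.
Applied to these $29$ vertices together with $C$ and $C'$,
inequality~\eqref{eq:edges} gives $2(e+59)\le23\cdot31+31^2/9$, so $e\le350$.
Therefore, $\sigma(z)\le480-112=368$.

\item
Suppose that $t_B(z)\in\{0,\pm1\}$ for all $B$. Let $\nu$ be the number of such
vectors. We have $|V_{\pm1}(z)|=52$ and $\sigma(z)=52+e$, where $e$ now counts the
edges between $V_1(z)$ and $V_{-1}(z)$.
By~\eqref{eq:mom}, the degrees in the graph induced on their union sum to
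$23\cdot104+4e$. So~\eqref{eq:edges} gives $4e\le104^2/9$, and
$\sigma(z)\le352$.
\end{enumerate}

By Lemma~\ref{lem:55}, $X_{3,5}\le241868+6\nu$. Consequently,
\begin{align*}
 0&\le\sum_u(c(u)-7)(c(u)-8)\\
 &\le38610(368-15\cdot48)+\nu(352-15\cdot52)+56(241868+6\nu)\\
 &=-46112-92\nu,
\end{align*}
which is absurd.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\mu\ge2$. By a theorem of Bose~\cite{Bose}, a strongly
regular graph with parameters~\eqref{eq:srg} and $w>67$ is the block graph of a
Steiner triple system, and so is geometric.
Thus, Proposition~\ref{prop:geom} covers $v>67$.
In Table~\ref{tab:par}, the cases $v=31$ and $63$ are allowed by the theorem.
The cases $v=21$ and $33$ are excluded in~\cite{C87} and~\cite{Harada}, and
$v=39$, $45$ and $55$ by Propositions~\ref{prop:39}, \ref{prop:45}
and~\ref{prop:55}.

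The remaining case $v=57$ yields to a known argument (compare~\cite{C88}),
which we include. Work over $\ZZ$ localized at $5$. Choose a basis of
$\1^\perp$ with Gram matrix $G=I_{56}+J_{56}$, and let the rows of $Y$ be the
coordinates of the vectors $\vec B-\frac{27}{57}\1$. Then
$YGY^T\equiv O\pmod5$ and $Y^TY=135G^{-1}$.
Since $\det(Y^TY)$ has $5$-adic valuation $56$, the Cauchy--Binet formula shows
that $Y$ has rank at least $28$ modulo $5$.
So $G$ is hyperbolic over $\FF_5$, and its determinant is a square modulo $5$.
However, $\det G=57\equiv2\pmod5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Each parameter set satisfies $b=v(v-1)/6$, $k-x=3\mu$ and $r-\lambda=\mu n$.
The block graph would thus have eigenvalues $n-3$ and $-3$ with multiplicities
$v-1$ and $b-v$, and hence the parameters~\eqref{eq:srg} with $w=v$.
But $k>3$, and $v+1$ is not a power of $2$.
\end{proof}

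\section{Other parameter sets}

We end with the limits of Theorem~\ref{main}.
Its isomorphism statement fails for $m=5$, since Tonchev~\cite{Tonchev} found
that there are five quasi-symmetric $2$-$(31,7,7)$ designs.
We have not decided whether it holds for $m=6$, that is, whether $\mathcal{G}_6$
is the only quasi-symmetric $2$-$(63,15,35)$ design with intersection numbers
$3$ and $7$. By Proposition~\ref{prop:geom}, any other such design has a block
graph that is not geometric.

The parameter set $2$-$(45,18,34)$ with intersection numbers $6$ and $9$, also
mentioned in~\cite{Harada}, is not covered by our results.
Its block graph would have smallest eigenvalue $-4$.

\appendix
\section{Proof of the weight enumerator identities}\label{app}

We use invariant theory in the manner of Mallows and Sloane~\cite{MS}.

\begin{proof}[Proof of Lemma~\ref{lem:cwe}]
The code $D$ has dimension $19$. Comparing discriminants shows that the nonzero
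elements of $D^\perp/D$ have norm $-1$.
Since $\1\in D$, each symbol occurs $0\pmod3$ times in a word of $D$, and
$1\pmod3$ times in a word of $D^\perp\setminus D$.
Let $W_0$ and $W_1$ be the complete weight enumerators of these two sets, so that
\[
 W_0+W_1=\sum_{i,j}a_{i,j}X^{39-i-j}Y^iZ^j.
\]
Put $a=X^3+Y^3+Z^3$, $\sigma=X^3Y^3+Y^3Z^3+Z^3X^3$, $p=3XYZ$ and
\begin{gather*}
 \beta=a^2-12\sigma,\qquad \gamma=a^2\sigma-6\sigma^2+ap^3/3,\\
 \delta=(X^3-Y^3)^2(Y^3-Z^3)^2(Z^3-X^3)^2.
\end{gather*}
Both $W_0$ and $W_1/p$ are symmetric polynomials in $X^3,Y^3,Z^3$, and so lie
in $\mathbb{C}[a,\beta,p^3]$.
The normalized MacWilliams transformation acts on $\mathbb{C}[a,\beta,p]$ as the
involution
\[
 M:(a,\beta,p)\mapsto\bigl((a+2p)/\sqrt3,\ -\beta,\ (a-p)/\sqrt3\bigr),
\]
and the MacWilliams identity reads $M(W_0)=(W_0+W_1)/\sqrt3$.

Define rational functions $P$ and $Q$ by
\begin{equation}\label{eq:PQ}
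 W_0=aP+(a^3-4p^3)Q \quad\text{and}\quad W_1=2pP-6a^2pQ.
\end{equation}
They are invariant under $T:p\mapsto e^{2\pi i/3}p$, and their denominators
divide $a^3-p^3$. Under $M$, the pair $(a,2p)$ transforms like $(W_0,W_1)$, and
the pair $(a^3-4p^3,-6a^2p)$ does so with the opposite sign.
Hence, $M(P)=P$ and $M(Q)=-Q$.
Since $M(a-p)=\sqrt3p$, neither function has a pole along $a=p$.
By invariance under $T$, both are polynomials.

The maps $T$ and $MTM$ fix $\beta$, $P$ and $Q$. On $(a,p)$ they generate the
reflection group of order $24$ with basic invariants of degrees $4$ and $6$
(No.~4 in~\cite{ST}), namely
\[
 a^4+8ap^3=\beta^2+24\gamma \quad\text{and}\quad
 a^6-20a^3p^3-8p^6=\beta^3+36\beta\gamma+216\delta.
\]
Thus, $P,Q\in\mathbb{C}[\beta,\gamma,\delta]$. Their degrees in $X,Y,Z$ are $36$
and $30$, which leaves $7+5$ unknown coefficients.
Lemma~\ref{lem:zero} expresses the twelve numbers $a_{3i,0}$ $(0\le i\le6)$,
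$a_{3i+1,1}$ $(0\le i\le3)$ and $a_{3,3}$ in terms of $R$, $E$ and $U$.
Comparing these coefficients in~\eqref{eq:PQ} gives a nonsingular linear system,
whose solution is
\begin{align*}
 24P={}&18\beta^6+1062\beta^4\gamma
  +\bigl(17799+\tfrac{27}2R-\tfrac14E-\tfrac12U\bigr)\beta^2\gamma^2\\
 &+\bigl(1839-\tfrac{27}2R+\tfrac14E+\tfrac12U\bigr)\beta^3\delta\\
 &+(35316-588R+16E+27U)\beta\gamma\delta\\
 &+(74856+534R-15E-24U)\gamma^3\\
 &+(-14328-1872R+60E+108U)\delta^2,\\
 24Q={}&6\beta^5+282\beta^3\gamma
  +\bigl(2649-\tfrac{15}2R+\tfrac14E+\tfrac12U\bigr)\beta\gamma^2\\
 &+\bigl(945+\tfrac{15}2R-\tfrac14E-\tfrac12U\bigr)\beta^2\delta
  +(10044+30R-E-3U)\gamma\delta.
\end{align*}
Substituting into~\eqref{eq:PQ} and reading off coefficients gives the six
identities.
\end{proof}

\end{document}
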